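\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\res}[1]{\langle #1\rangle}

\begin{document}

\title{Races among products are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A question of Ehrenpreis has led to many inequalities between partition functions whose parts lie in prescribed residue classes. We prove that there is no general criterion for such inequalities. Let $P_1(L,n)$ and $P_2(L,n)$ count the partitions of $n$ into parts less than $mL$ that are congruent modulo $m$ to one of $\pm a_1,\dots,\pm a_r$ and to one of $\pm b_1,\dots,\pm b_r$, respectively. If the residues and the modulus are linear in two parameters, then no algorithm decides whether
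\[P_1(L,n)\geq P_2(L,n)\]
always holds. With one parameter the problem is at least as hard as detecting positive integer points on plane curves. With no parameter it reduces to a finite computation, apart from one explicit case of a tie.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Rogers--Ramanujan identities imply that
\begin{equation}\label{RR}
\frac{1}{(q,q^4;q^5)_\infty}-\frac{1}{(q^2,q^3;q^5)_\infty}
=\sum_{n\geq1}\frac{q^{n^2}}{(q;q)_{n-1}}\succeq0 .
\end{equation}
Throughout, $f\succeq g$ means that $f-g$ has no negative coefficient, and
\[
(z;q)_L=\prod_{0\leq j<L}(1-zq^j),\qquad
(z_1,\dots,z_r;q)_L=(z_1;q)_L\cdots(z_r;q)_L .
\]

In 1987, Ehrenpreis asked for an explanation of the sign in \eqref{RR} that uses the products alone. His question led Andrews and Baxter \cite{AB} to a new proof of the identities, and in 1999 Kadell \cite{Ka} answered it with an injection. In 2005, Berkovich and Garvan \cite{BGa} settled a whole two-parameter family.

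\begin{theorem}\label{BGaThm}
Let $L>0$ and $1<a<m-1$. Then
\[
\frac{1}{(q,q^{m-1};q^m)_L}\succeq\frac{1}{(q^a,q^{m-a};q^m)_L}
\]
exactly when neither of $a$ and $m-a$ divides the other.
\end{theorem}

In 2011, Andrews \cite{An} treated a pair of products modulo $8$ by his anti-telescoping method. Berkovich and Grizzell \cite{BG1} then placed his example in a one-parameter family.

\begin{theorem}\label{BGrThm}
If $L>0$ and $y>1$ is odd, then
\[
\frac{1}{(q,q^{y+2},q^{2y};q^{2y+2})_L}\succeq\frac{1}{(q^2,q^{y},q^{2y+1};q^{2y+2})_L}.
\]
\end{theorem}

Following their title, we call an inequality of this kind a \emph{race}. Further families appear in \cite{BG2,BG3,Br,Mc}, each with its own injection or telescoping identity. The problem behind all of this work is to recognize which races hold. Berkovich and Grizzell observe at the end of \cite{BG1} that such positivity problems tend to be far harder than they look.

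We show that the recognition problem is unsolvable, already for families of the shape of Theorem \ref{BGaThm}. For a set $A$ of positive integers less than $m/2$, put
\[
\Pi(A,m,L)=\prod_{a\in A}\frac{1}{(q^a,q^{m-a};q^m)_L}.
\]
By a \emph{linear form} in $y,v$ we mean $\alpha+\beta y+\gamma v$ with non-negative integers $\alpha,\beta,\gamma$. Parameters always range over the positive integers. A \emph{linear family} consists of linear forms $a_1,\dots,a_r,b_1,\dots,b_r,m$ with the following property: for all values of the parameters, $A=\{a_1,\dots,a_r\}$ and $B=\{b_1,\dots,b_r\}$ are $r$-element sets of positive integers less than $m/2$, and $1\in A$. Its race is
\begin{equation}\label{race}
\Pi(A,m,L)\succeq\Pi(B,m,L).
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
From any polynomial $f$ with integer coefficients, in any number of unknowns, one can compute a linear family in two parameters $y,v$ with these properties.
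\begin{enumerate}
\item If $f$ has no integer zero, then \eqref{race} holds for all $y,v$ and all $1\leq L\leq\infty$.
\item If $f$ has an integer zero, then for some $y,v$ the race \eqref{race} fails for every $1\leq L\leq\infty$.
\end{enumerate}
Consequently, no algorithm decides whether the race of a given two-parameter linear family holds for all $y$, $v$ and $L$. The same is true if $L$ is fixed, finite or infinite.
\end{theorem}

The last two sentences follow from (1) and (2) by the Davis--Putnam--Robinson--Matiyasevich theorem, which says that no algorithm decides whether a given integer polynomial has an integer zero \cite{Mat}.

The product $\Pi(A,m,L)$ generates the partitions into parts less than $mL$ that are congruent to $\pm a \pmod m$ for some $a\in A$. So \eqref{race} is an inequality between ordinary partition functions. As in \eqref{RR}, the two sides have the same modulus and the same number of residues, and for $L=\infty$ both are modular functions up to a power of $q$.

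\begin{corollary}\label{cor}
There is a two-parameter linear family whose race always holds if and only if the Riemann hypothesis is true. If ZFC is consistent, there is a two-parameter linear family whose race always holds, although ZFC does not prove this.
\end{corollary}

Thus injections, anti-telescoping and asymptotic methods together cannot prove every true race.

The force of Theorem \ref{main} lies in the restriction to two parameters and to linear forms. With polynomial exponents in many parameters, undecidability would be immediate, since $1/((1-q)(1-q^a))\succeq1/((1-q)(1-q^b))$ just means $a\leq b$. The closest earlier results known to us concern Presburger arithmetic with parameters. There, counting functions are eventually quasi-polynomial for one parameter \cite{BGW} and can be hard to compute for two \cite{BGNW}; see also \cite{GP}. Those hardness results use quantified formulas, whereas a race offers only two products and one inequality.

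In section \ref{sec:construction}, we turn positivity problems for rational functions into races. In section \ref{sec:proof}, we prove Theorem \ref{main} and Corollary \ref{cor}. Section \ref{sec:fewer} treats races with one parameter or none, and section \ref{sec:conclusion} records what remains open.

\section{The Construction}\label{sec:construction}

The races built here have three kinds of residues. The small ones are common to both sides and supply a denominator. The middle ones supply a numerator. The large ones give the left side enough surplus to absorb every term of higher order.

\begin{lemma}\label{gadget}
Let $N,\delta$ be positive integers, and let $E$ be a set of integers with $\{1,2,3\}\subseteq E\subseteq[1,\delta]$. Let $c_1,\dots,c_N$ and $d_1,\dots,d_N$ be two lists of distinct integers in $[0,\delta]$ with the same sum. Put
\[
F=\prod_{e\in E}\frac1{1-q^e},\qquad h(q)=\sum_{i=1}^N(q^{c_i}-q^{d_i}),\qquad V=10^4N\delta,\qquad m=12V,
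\]
and
\[
A=E\cup\{2V+c_i,\ 3V+i:1\leq i\leq N\},\quad
B=E\cup\{2V+d_i,\ 5V+i:1\leq i\leq N\}.
\]
Then, for $1\leq L\leq\infty$,
\begin{equation}\label{window}
\Pi(A,m,L)-\Pi(B,m,L)\equiv q^{2V}Fh\pmod{q^{3V+1}},
\end{equation}
and if $Fh\succeq0$ then \eqref{race} holds.
\end{lemma}

\begin{proof}
The only parts of size at most $3V$ are the elements of $E$ and the numbers $2V+c_i$ or $2V+d_i$. A partition of size at most $3V$ has at most one part of the latter kind. This gives \eqref{window}.

Now suppose that $Fh\succeq0$. We treat two cases at once. Either $T$ is an indeterminate and $G=1/(1-qT)$, or $T=1$ and $G=1$. Write $J=1/(1-q)$. We repeatedly use the fact that $q^eJ\preceq q^{e'}J$ when $e\geq e'$. Put
\begin{align*}
\Phi(e)&=\frac1{(1-q^eT)(1-q^{m-e}T)},\\
\Delta(e,e')&=q^e+q^{m-e}-q^{e'}-q^{m-e'}=(q^e-q^{e'})(1-q^{m-e-e'}).
\end{align*}
(This factorization is also used in \cite{Br,Mc}.) Then $\Phi(e)-\Phi(e')=T\Delta(e,e')\Phi(e)\Phi(e')$. Let
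\[
x_i=2V+c_i,\qquad u_i=2V+d_i,\qquad s_i=3V+i,\qquad t_i=5V+i,
\]
and let $X(T)=\prod_i\Phi(x_i)\Phi(s_i)$ and $Y(T)=\prod_i\Phi(u_i)\Phi(t_i)$. We claim that
\begin{equation}\label{level}
GF\,\bigl(X(T)-Y(T)\bigr)\succeq0 .
\end{equation}

Changing one pair of factors at a time, we find
\[
X-Y=T\sum_{i=1}^NR_i\bigl(\Delta(s_i,t_i)\Phi(s_i)+\Delta(x_i,u_i)\Phi(u_i)\bigr),
\]
where
\[
R_i=\Phi(x_i)\Phi(t_i)\prod_{j<i}\Phi(x_j)\Phi(s_j)\prod_{j>i}\Phi(u_j)\Phi(t_j).
\]
Since $\sum_i\Delta(x_i,u_i)=q^{2V}h(q)+q^{10V}h(1/q)$, this becomes
\[
X-Y=T\Bigl(q^{2V}h(q)+q^{10V}h(1/q)+\sum_{i=1}^NW_i\Bigr),
\]
with
\[
W_i=\Delta(s_i,t_i)R_i\Phi(s_i)+\Delta(x_i,u_i)\bigl(R_i\Phi(u_i)-1\bigr).
\]
Let $F_3=1/(q;q)_3$. Both $Fh$ and $F/F_3$ have non-negative coefficients, so \eqref{level} will follow from
\begin{equation}\label{goal}
GF_3\Bigl(q^{10V}h(1/q)+\sum_{i=1}^NW_i\Bigr)\succeq0 .
\end{equation}

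\emph{Step 1: the negative terms.} The series $(1-q)^2F_3=(1-q+q^2)/(1-q^6)$ has coefficients $0,\pm1$. Suppose that a polynomial $g$ is divisible by $q^e$ and that the absolute values of its coefficients have sum at most $\lambda$. Then $F_3(1-q)^2g\succeq-\lambda q^eJ$. The factorization of $\Delta$ therefore gives
\begin{equation}\label{neg1}
F_3\Delta(x_i,u_i)\succeq-8\delta Vq^{2V}J .
\end{equation}
Next, $q^c=1-c(1-q)+(1-q)^2g_c$, where $g_c\succeq0$ and $g_c(1)=\binom c2$. Apply this with $c=\delta-c_i$ and $c=\delta-d_i$. The linear terms cancel because $\sum c_i=\sum d_i$, and we obtain
\begin{equation}\label{neg2}
F_3\,q^{10V}h(1/q)\succeq-N\delta^2q^{9V}J .
\end{equation}
Finally, $R_i\Phi(u_i)$ is a product of $4N+2$ factors $1/(1-q^eT)$ with $e\geq2V$. Every non-constant term of its expansion uses at least one of them. Hence
\begin{equation}\label{neg3}
0\preceq J\bigl(R_i\Phi(u_i)-1\bigr)\preceq(4N+2)\,q^{2V}TJR_i\Phi(u_i).
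\end{equation}

\emph{Step 2: the surplus.} Put $\rho=V/10$. We have
\[
F_3\Delta(s_i,t_i)=q^{s_i}\cdot\frac{1-q^{2V}}{1-q^2}\cdot\frac{1-q^{4V-2i}}{1-q}\cdot\frac1{1-q^3}.
\]
Keep only the first $\rho$ terms of the first fraction and the first $3\rho$ terms of the second. Since $(1+q+q^2)/(1-q^3)=J$, we get
\begin{equation}\label{pos}
F_3\Delta(s_i,t_i)\succeq\rho^2q^{s_i+5\rho}J\succeq\rho^2q^{4V-1}J .
\end{equation}

\emph{Step 3: the comparison.} We show that
\begin{equation}\label{swap}
qT\,GJ\,\Phi(u_i)\preceq2GJ\,\Phi(s_i).
\end{equation}
As $m-u_i\geq m-s_i$, we have $J/(1-q^{m-u_i}T)\preceq J/(1-q^{m-s_i}T)$. For the other factor, $2u_i\geq s_i+1$ gives
\[
\frac{qT\,GJ}{1-q^{u_i}T}=\frac{qT(1+q^{u_i}T)\,GJ}{1-q^{2u_i}T^2}
\preceq\frac{(qT+q^2T^2)\,GJ}{1-q^{s_i+1}T^2}\preceq\frac{2GJ}{1-q^{s_i}T}.
\]
The last inequality is clear when $T=1$. Otherwise it follows from $(qT+q^2T^2)G\preceq2G$ and from
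\[
\frac1{(1-\alpha)(1-\alpha\beta)}\preceq\frac1{(1-\alpha)(1-\beta)},\qquad \alpha=qT,\quad\beta=q^{s_i}T.
\]
This proves \eqref{swap}.

By \eqref{neg1}, \eqref{neg3}, \eqref{pos} and \eqref{swap},
\[
GF_3W_i\succeq\bigl(\rho^2-16(4N+2)\delta V\bigr)q^{4V-1}GJR_i\Phi(s_i).
\]
Since $\rho=1000N\delta$, the constant is at least $\rho^2-960N\delta\rho\geq\delta^2$. Thus $GF_3W_i\succeq\delta^2q^{9V}GJ$. Summing over $i$ and using \eqref{neg2}, we obtain \eqref{goal}, and with it \eqref{level}.

To finish, we use Andrews' anti-telescoping \cite{An} in the form given in \cite{BG2}. With $X_j=X(q^{jm})$ and $Y_j=Y(q^{jm})$, and for finite $L$,
\[
\Pi(A,m,L)-\Pi(B,m,L)=\Pi(E,m,L)\sum_{j=0}^{L-1}X_0\cdots X_{j-1}(X_j-Y_j)Y_{j+1}\cdots Y_{L-1}.
\]
The product $\Pi(E,m,L)$ contains the factors of $F$. For $1\leq j<L$ it also contains $1/(1-q^{jm+1})$. So each summand contributes non-negative coefficients, by \eqref{level} with $T=1$ or $T=q^{jm}$. The case $L=\infty$ follows by letting $L$ grow.
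\end{proof}

For example, take $E=\{1,2,3\}$, $\delta=5$ and $h=1+q^5-q^2-q^3$, so that $Fh=1/(1-q)$. Then \eqref{race} holds with $m=1200000$ and
\begin{align*}
A&=\{1,2,3,200000,200005,300001,300002\},\\
B&=\{1,2,3,200002,200003,500001,500002\}.
\end{align*}

We now allow an arbitrary numerator.

\begin{proposition}\label{reduce}
Let
\begin{equation}\label{Sform}
S(q)=\frac{\sum_{l=1}^K\varepsilon_lq^{e_l}}{\prod_{j=1}^p(1-q^{g_j})},\qquad\varepsilon_l=\pm1,
\end{equation}
where the $e_l$ are non-negative integers, not necessarily distinct, and the $g_j$ are distinct positive integers. Let $H$ be an integer upper bound for all the $e_l$ and $g_j$. Then one can write down $A$, $B$ and $m$ such that
\begin{enumerate}
\item if $S\succeq0$, then \eqref{race} holds for every $L$;
\item if $S$ has a negative coefficient in some degree $n\leq H$, then \eqref{race} fails for every $L$.
\end{enumerate}
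If the $e_l$, the $g_j$ and $H$ are linear forms in some parameters, and the hypotheses hold for all parameter values, then $A,B,m$ form a linear family.
\end{proposition}

\begin{proof}
Order the terms so that those with $\varepsilon_l=1$ come first. Put $M=12K+6$, $\delta=M(H+1)$, $E=\{1,2,3,Mg_1,\dots,Mg_p\}$ and
\[
h=(1-q^2)(1-q^3)\sum_{l=1}^K\varepsilon_lq^{Me_l}\bigl(q^{6l}-q^{M-6l}\bigr).
\]
The $8K$ exponents in the expansion of $h$ lie in $[0,\delta]$ and are distinct modulo $M$. Also $h(1)=h'(1)=0$. So Lemma \ref{gadget} applies with $N=4K$, and the assertion about linear forms can be read off from its formulas.

Let $\omega(n)\geq0$ be the coefficient of $q^n$ in $1/\prod_j(1-q^{g_j})$. We have
\[
Fh=\frac{\sum_l\varepsilon_lq^{Me_l}(q^{6l}+q^{6l+1}+\dots+q^{M-6l-1})}{\prod_j(1-q^{Mg_j})}.
\]
For $0\leq i<M$, the coefficient of $q^{Mn+i}$ in $Fh$ is therefore an initial partial sum of $\sum_l\varepsilon_l\omega(n-e_l)$. For $i=6K$ it is the full sum, which is the coefficient of $q^n$ in $S$.

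An initial partial sum either has no negative term or is at least the full sum. Hence $S\succeq0$ implies $Fh\succeq0$, which gives (1). If $n\leq H$, then $Mn+6K\leq V$, so (2) follows from \eqref{window}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We will build a series \eqref{Sform}, linear in $y$ and $v$, that has a negative coefficient for some $y,v$ exactly when $f$ has an integer zero. The unknowns are stored as residues of $v$ to several moduli, as in G\"odel's coding of sequences. The coefficients of the series will be sums of terms that each see only one modulus. So the main difficulty is to make different moduli interact, and we do this through the size of the exponent $n$.

\subsection*{One inequality for a system of equations}

Introduce a new unknown for each sum and product needed to evaluate $f$, and use $2ab=(a+b)^2-a^2-b^2$. This standard reduction replaces $f=0$ by an equivalent system
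\begin{equation}\label{system}
\sum_{c=1}^kp_{i,c}(x_c)=0\qquad(1\leq i\leq I)
\end{equation}
in integers $x_1,\dots,x_k$. Here each $p_{i,c}\in\Z[x]$ has degree at most $2$, and we may assume $k\geq3$. Fix a prime $P\geq2I+3$ and put
\[
\varphi_c(x,t)=\epsilon_c+\sum_{i=1}^Ip_{i,c}(x)t^i,\qquad \epsilon_1=1,\quad \epsilon_2=\dots=\epsilon_k=0 .
\]

Consider the polynomials
\[
Q_c(u)=\prod_{\substack{1\leq j\leq k\\ j\neq c}}\frac{c(ju+1)}{c-j}\qquad(1\leq c\leq k).
\]
They have degree $k-1$, and $k!\,Q_c\in\Z[u]$. For integers $u$ we have $c(ju+1)\equiv c-j\pmod{cu+1}$. Hence
\begin{equation}\label{lagrange}
k!\,Q_c(u)\equiv k!\pmod{cu+1},\qquad k!\,Q_c(u)\equiv0\pmod{ju+1}\quad(j\neq c).
\end{equation}
Let $\lambda_c$ be the leading coefficient of $Q_c$. Choose a positive integer $\Omega$ such that each $\mu_c=\Omega/\lambda_c$ is an integer multiple of $k!$. Define
\[
R_c(x,s,y)=\prod_{t^P=y}\bigl(s-\mu_c\varphi_c(x,t)\bigr)\in\Z[x,s,y],
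\]
where the product is over all $P$ complex roots.

With positive integers $\Lambda$ and $C$ still to be chosen, put $u=\Lambda y$ and
\begin{equation}\label{Psi}
\Psi=\sum_{c=1}^k\Bigl(R_c(x_c,s_c,y)^2+\frac{(x_c^2+C)^{2P}}{y}\Bigr)+\Bigl(\frac{2\nu}{\Omega u^{k-1}}-2\Bigr)^2-1 .
\end{equation}
With $\Theta=y\,\Omega^2u^{2k-2}$, we have
\[
\Theta\Psi=\Psi_0(\nu,y)+\sum_{c=1}^k\Psi_c(x_c,s_c,y),\qquad
\Psi_0=y(2\nu-2\Omega u^{k-1})^2-\Theta,
\]
for polynomials $\Psi_0,\dots,\Psi_k$. Their total degrees have a bound $D\geq2k-1$ that does not depend on $\Lambda$ or $C$. Now set
\[
\Lambda=20D\,k!,\qquad w=Dy,\qquad \ell_c=cu+1\quad(1\leq c\leq k).
\]
Then $\ell_c>20w$. The $\ell_c$ are pairwise coprime because $k!$ divides $u$.

\begin{lemma}\label{arith}
One can compute $C$ so that the following statements hold.
\begin{enumerate}
\item Suppose that integers $y\geq1$, $\nu$, $x_c$, $s_c$ satisfy $\Psi<0$ and $s_c\equiv\nu\pmod{\ell_c}$ for all $c$. Then $(x_c)$ solves \eqref{system}.
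\item Suppose that $(x_c)$ solves \eqref{system}, and let $y=t^P$ for a sufficiently large integer $t$. Then there are integers $\nu\geq\ell_k+w$ and $s_c\equiv\nu\pmod{\ell_c}$ such that $\Psi<0$ and $|s_c|+D|x_c|<w$ for all $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $t=y^{1/P}$. Each of the non-negative terms in \eqref{Psi} is less than $1$. Hence
\begin{equation}\label{three}
R_c(x_c,s_c,y)=0,\qquad x_c^2+C<\sqrt t,\qquad\Bigl|\frac{\nu}{\Omega u^{k-1}}-1\Bigr|<\frac12 .
\end{equation}
In particular $t>C^2$ and $p_{i,c}(x_c)=O(\sqrt t)$. All implied constants in this part are computable and independent of $C$, so we may treat $t$ as large.

By \eqref{three}, $s_c=\mu_c\varphi_c(x_c,t_c)$ for some complex $t_c$ with $t_c^P=y$. Unless $t$ is an integer and $t_c=t$, the number $t_c$ has degree $P$ or $P-1$ over $\Q$. That degree exceeds $I$, so in this case $p_{i,c}(x_c)=0$ for all $i$. If $t$ is not an integer, this applies to every $c$, and \eqref{system} holds.

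So let $t$ be an integer. Whether or not $t_c=t$, we then have
\[
s_c=\mu_c\varphi_c(x_c,t)=O(t^{I+1/2})=O(u^{1/2}).
\]
By \eqref{lagrange}, the integers $k!\,\nu$ and $\sum_cs_c\,k!\,Q_c(u)$ are congruent modulo $\ell_1\cdots\ell_k>u^k$. Both are $O(u^{k-1/2})$, so they are equal. Therefore
\begin{equation}\label{lead}
\frac{\nu}{\Omega u^{k-1}}=\frac{1}{\Omega u^{k-1}}\sum_cs_cQ_c(u)=\sum_c\varphi_c(x_c,t)+O(u^{-1/2}).
\end{equation}
By \eqref{three}, the integer $\sum_c\varphi_c(x_c,t)$ must equal $1$. That is,
\[
\sum_{i=1}^It^i\sum_{c=1}^kp_{i,c}(x_c)=0 .
\]
The inner sums are integers of size $O(\sqrt t)$, hence of absolute value less than $t$. So they all vanish.

(2) Take $s_c=\mu_c\varphi_c(x_c,t)$ and $\nu=\sum_cs_cQ_c(u)$. Since $k!$ divides each $s_c$, the number $\nu$ is an integer, and $\nu\equiv s_c\pmod{\ell_c}$ by \eqref{lagrange}. All the $R_c$ vanish, and $\sum_c\varphi_c(x_c,t)=1$. As $t\to\infty$ we have $s_c=O(t^I)=o(y)$, and \eqref{lead} gives $\nu\sim\Omega u^{k-1}$. Hence $\Psi\to-1$. Also $\nu/y\to\infty$, because $k\geq3$.
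\end{proof}

\subsection*{Series with prescribed coefficients}

Call a function of $n\in\Z$, depending on $y$ and $v$, \emph{admissible} if its generating function is a linear combination of series
\[
\frac{q^e}{(1-q)^{D+1}}\qquad\text{and}\qquad\frac{q^e}{(1-q)^{D+1}(1-q^{\ell_c})}.
\]
Here each $e$ is a linear form, and the coefficients of the combination are rational constants. Admissibility is preserved by the shift $n\mapsto n-e$.

A positive integer multiple of such a generating function has the form \eqref{Sform}. To see this, put it over the denominator $(q;q)_{D+1}\prod_c(1-q^{\ell_c})$, whose exponents are distinct.

We need three kinds of admissible functions. The first two use only the denominator $(1-q)^{D+1}$. All implied constants below are computable and independent of $y$, $v$ and $n$.

\emph{Polynomials.} Let $G\in\Q[n,y]$ have total degree at most $D$. There is an admissible $G^\sharp$ with
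\begin{equation}\label{sharp}
G^\sharp(n)=\begin{cases}0&\text{if }n<0,\\ O(y^D)&\text{if }0\leq n<w,\\ G(n,y)&\text{if }n\geq w.\end{cases}
\end{equation}
Indeed, let $b(n)=\binom{n+D}{D}$, regarded as a polynomial in $n$. Consider the $\Q$-span of the polynomials $b(n-i-jy)$ with $0\leq i,j\leq D$. By interpolation in $j$, it contains $y^ab^{(a)}(n-i)$ for $0\leq a\leq D$. By varying $i$, it contains every $y^an^{a'}$ with $a+a'\leq D$. So it contains $G$. Now take the corresponding combination of the series $q^{i+jy}/(1-q)^{D+1}$. The coefficient of $q^n$ in such a series is $b(n-i-jy)$ for $n\geq w$, and it is $O(y^D)$ for $n<w$.

\emph{Plateaus.} Let $\sigma(n)$ be the coefficient of $q^n$ in $(1-q^y)^D/(1-q)^{D+1}$. This function is non-decreasing, vanishes for $n<0$, and equals $y^D$ for $n\geq w$. For linear forms $\alpha\leq\beta$, put
\[
\pi_{\alpha,\beta}(n)=\sigma(n-\alpha)-\sigma(n-\beta).
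\]
Then $\pi_{\alpha,\beta}$ is non-negative, vanishes outside $[\alpha,\beta+w)$, and equals $y^D$ on $[\alpha+w,\beta)$.

\emph{Periodic functions.} Let $\res{n}_c$ be the residue of $n$ modulo $\ell_c$ that lies in $(-\ell_c/2,\ell_c/2]$. The admissible function
\[
\beta_c(n)=\sum_{j\geq0}\pi_{w,\ell_c-2w}(n-j\ell_c)
\]
is non-negative. For $n\geq0$ it satisfies
\begin{equation}\label{bump}
\beta_c(n)=0\ \text{ if }|\res n_c|<w,\qquad\beta_c(n)=y^D\ \text{ if }|\res n_c|>2w .
\end{equation}
For $G$ as above, put $G_\pm(n,y)=G(n\pm4w,y)$ and $\gamma(n)=G_-^\sharp(n)-G_+^\sharp(n-8w)$. By \eqref{sharp}, $\gamma$ vanishes outside $[0,9w)$, is $O(y^D)$, and equals $G(n-4w,y)$ on $[w,8w)$. So
\[
G^{[c]}(n)=\sum_{j\geq1}\gamma(n+4w-j\ell_c)
\]
is admissible and $O(y^D)$, and
\begin{equation}\label{flat}
G^{[c]}(n)=G(\res n_c,y)\qquad\text{if }n\geq\ell_c\text{ and }|\res n_c|\leq2w .
\end{equation}

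\subsection*{Completion of the proof}

For $j\leq D$, the powers $(s+\tau x)^j$ with $\tau=0,\dots,D$ span the binary forms of degree $j$. We can therefore write
\[
\Psi_c(x,s,y)=\sum_{\tau=0}^DG_{c,\tau}(s+\tau x,y)
\]
with rational polynomials $G_{c,\tau}$ of total degree at most $D$. With $\nu=n-Dv-w$, define
\begin{equation}\label{Sdef}
\begin{split}
S(n)={}&\Psi_0^\sharp(\nu)+\sum_{c=1}^k\sum_{\tau=0}^DG_{c,\tau}^{[c]}(\nu+\tau v)\\
&+C'\Bigl(\pi_{0,Dv+w+\ell_k}(n)+\sum_{c=1}^k\sum_{\tau=0}^D\beta_c(\nu+\tau v)\Bigr).
\end{split}
\end{equation}
Since $\Psi_0\geq-\Theta$, we can choose the integer $C'>0$ so that the first line of \eqref{Sdef} is always at least $-C'y^D$. The function $S$ is admissible, because $\nu+\tau v=n-((D-\tau)v+w)$. We examine its sign in four cases.

\emph{Case 1: $n<w$.} All the arguments $\nu+\tau v$ are negative. Only the plateau contributes, so $S(n)\geq0$.

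\emph{Case 2: $n\geq w$ and $\nu<\ell_k$.} The plateau equals $y^D$, so $S(n)\geq0$.

\emph{Case 3: $\nu\geq\ell_k$, and $|\res{\nu+\tau v}_c|>2w$ for some $c$ and $\tau$.} Then $S(n)\geq0$ by \eqref{bump}.

\emph{Case 4: $\nu\geq\ell_k$, and $|\res{\nu+\tau v}_c|\leq2w$ for all $c$ and $\tau$.} The second differences of $\res{\nu+\tau v}_c$ in $\tau$ are divisible by $\ell_c$ and have absolute value at most $8w<\ell_c$. So they vanish, and
\[
\res{\nu+\tau v}_c=s_c+\tau x_c\qquad(0\leq\tau\leq D)
\]
for some integers $x_c$ and $s_c\equiv\nu\pmod{\ell_c}$. By \eqref{sharp} and \eqref{flat}, the first line of \eqref{Sdef} equals $\Theta\Psi$. Hence $S(n)\geq\Theta\Psi$. Equality holds if $\nu\geq\ell_k+w$ and $|s_c+\tau x_c|<w$ for all $c$ and $\tau$.

Suppose that $f$ has no integer zero. Then Lemma \ref{arith}(1) gives $\Psi\geq0$ in Case 4. So $S(n)\geq0$ for all $n$, $y$ and $v$.

Suppose instead that $f$ has an integer zero. Let $(x_c)$ solve \eqref{system}, and take $y$, $\nu$ and $s_c$ from Lemma \ref{arith}(2). By the Chinese remainder theorem, choose $v\geq\nu$ with $v\equiv x_c\pmod{\ell_c}$ for all $c$. At $n=\nu+Dv+w$ we are in Case 4, with equality. So $S(n)<0$, and $n\leq(D+1)v+w$.

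Finally, write a positive multiple of $\sum_nS(n)q^n$ in the form \eqref{Sform}, and apply Proposition \ref{reduce} with
\[
H=(D+1)v+w+\sum_le_l+\sum_jg_j .
\]
The resulting linear family has properties (1) and (2) of Theorem \ref{main}, and every step of its construction is effective. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Davis, Matiyasevich and Robinson \cite{DMR} showed that the Riemann hypothesis is equivalent to the unsolvability of a particular Diophantine equation. Theorem \ref{main} then gives the first statement.

For the second, note that a failure of \eqref{race} is verified by a finite computation. So a consistent ZFC proves no false race. If it proved every true one, we could decide races by searching at the same time for a proof and for a counterexample. This contradicts Theorem \ref{main}.
\end{proof}

\section{Races with Fewer Parameters}\label{sec:fewer}

Even with a single parameter, as in Theorem \ref{BGrThm}, races carry real arithmetic information.

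\begin{theorem}\label{one}
From $f\in\Z[x,y]$ one can compute a linear family in the single parameter $y$ with these properties. If $f(x,y)\neq0$ for all integers $x\geq1$, then \eqref{race} holds at $y$ for every $L$. If $f(x,y)=0$ for some integer $1\leq x\leq y$, then \eqref{race} fails at $y$ for every $L$.
\end{theorem}

\begin{proof}
Take $D\geq\max(1,2\deg f)$, $w=Dy$ and $G(n,y)=f(n-2w,y)^2-1$. Let $\chi$ be the indicator function of $[0,3w]$. With the notation of section \ref{sec:proof}, put
\[
S(n)=G^\sharp(n-w)+C'\pi_{0,2w}(n)+\chi(n).
\]
For a large enough constant $C'$, we have $S(n)\geq0$ when $n<2w$. For $2w\leq n\leq3w$ we have $S(n)\geq0$ because $G\geq-1$. For $x\geq1$ we have $S(3w+x)=f(x,y)^2-1$. Now apply Proposition \ref{reduce}, with denominator $(q;q)_{D+1}$ and with $H\geq3w+y$.
\end{proof}

For instance, $f=x^2-y$ gives a race that fails exactly when $y$ is a square. The polynomial $f=(y^2-xy-x^2)^2-1$ gives one that fails exactly when $y$ is a Fibonacci number. Applying the theorem to $f(x,y)f(y,x)$, we see that a decision procedure for one-parameter races would also decide whether a plane curve has a point with positive integer coordinates. See \cite{GG} for a discussion of that problem.

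Without parameters the picture changes. Fix positive integers $m,a_1,\dots,a_r$ and $b_1,\dots,b_r$ with
\[
\gcd(m,a_1,\dots,a_r)=\gcd(m,b_1,\dots,b_r)=1 .
\]
No symmetry is assumed. Let $P_a(L,n)$ be the coefficient of $q^n$ in $1/(q^{a_1},\dots,q^{a_r};q^m)_L$, and define $P_b(L,n)$ in the same way. Put
\[
\sigma=\frac1m\sum_{i=1}^r(b_i-a_i),\qquad\gamma=\prod_{i=1}^r\frac{\Gamma(a_i/m)}{\Gamma(b_i/m)} .
\]

\begin{theorem}\label{zero}
As $\min(L,n)\to\infty$, the ratio $P_a(L,n)/P_b(L,n)$ tends to $\infty$, $\gamma$ or $0$, according as $\sigma>0$, $\sigma=0$ or $\sigma<0$. The rate is computable. Unless $(\sigma,\gamma)=(0,1)$, a finite computation decides whether $P_a(L,n)\geq P_b(L,n)$ for all $L$ and $n$.
\end{theorem}

\begin{proof}
We use the classical saddle point method \cite{RS} in its probabilistic form \cite{BD}. Implied constants, and the positive constants $c$, are computable from $m$, the $a_i$ and the $b_i$.

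Let $p$ run over the parts $a_i+jm$ with $0\leq j<L$. For $t>0$ put $\Pi_a=\prod_p(1-e^{-pt})^{-1}$. Let $\xi_a$ be the random variable that takes each value $n'$ with probability $P_a(L,n')e^{-n't}/\Pi_a$. Choose $t$ so that $\xi_a$ has mean $n$, and define $\Pi_b$ and $\xi_b$ with the same $t$. Since $n=O(t^{-2})$, the quantity $Z=\min(L,1/t)$ tends to infinity.

The $j$th cumulant of $\xi_a$ is $t^{-j}\sum_p\psi_j(pt)$, where $\psi_j(x)=x^j\sum_{k\geq1}k^{j-1}e^{-kx}$. The function $\psi_j$ is positive and smooth on $[0,\infty)$, and both it and its derivative decay exponentially. So for $j\leq3$ the cumulants of $\xi_a$ and $\xi_b$ have exact order $Zt^{-j}$ and differ by $O(t^{-j})$.

Let $\omega^2\asymp Z/t^2$ be the variance of $\xi_a$, and let $\phi$ be the characteristic function of either variable. The third derivative of $\log\phi$ is bounded by the third cumulant. Hence, for bounded $\omega\theta$,
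\begin{equation}\label{gauss}
e^{-in\theta}\phi(\theta)=\exp\bigl(-\omega^2\theta^2/2+O(Z^{-1/2})\bigr).
\end{equation}
For larger $\theta$ we use the identity
\[
|\phi(\theta)|=\prod_p\Bigl(1+\frac{\sin^2(p\theta/2)}{\sinh^2(pt/2)}\Bigr)^{-1/2}
\]
and keep only the parts with $j<Z$. For these, $p=O(Z)$ and $\sinh(pt/2)=O(pt)$. If $\eta>0$ is a small constant and $|\theta|\leq\eta/Z$, this gives
\begin{equation}\label{near}
|\phi(\theta)|\leq(1+c\theta^2/t^2)^{-Z/2}.
\end{equation}

If $\eta/Z\leq|\theta|\leq\pi$, we claim that at least $cZ$ of these parts satisfy $|\sin(p\theta/2)|\geq c$. Fix a sufficiently small $\eta'<\eta$. When $m\theta$ is at distance at least $\eta'/Z$ from $2\pi\Z$, the claim follows from
\[
\Bigl|\sum_{0\leq j<Z}e^{ijm\theta}\Bigr|\leq(1-c)\lceil Z\rceil .
\]
Otherwise $\theta$ is within $\eta'/Z$ of $2\pi h/m$ for some $h$ not divisible by $m$. By the gcd condition, one of the residues, say $a_i$, has $m\nmid a_ih$. For the parts in that class, $p\theta$ is within $O(\eta')$ of $2\pi a_ih/m$ modulo $2\pi$, and the claim follows again. So in this range
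\begin{equation}\label{far}
|\phi(\theta)|\leq\bigl(1+c/(Zt)^2\bigr)^{-cZ}=O(Zt\,e^{-cZ})=o(1/\omega).
\end{equation}

By \eqref{gauss}--\eqref{far} and Fourier inversion, both $\xi_a$ and $\xi_b$ take the value $n$ with probability $(1+o(1))/(\omega\sqrt{2\pi})$. Thus $P_a(L,n)/P_b(L,n)\sim\Pi_a/\Pi_b$.

To evaluate this ratio, write $1-e^{-x}=xe^{\kappa(x)}$. Then $\kappa(0)=0$ and $\kappa''(x)=O(1/(1+x^2))$, so
\[
\sum_{j<L}\bigl(\kappa((b_i+jm)t)-\kappa((a_i+jm)t)\bigr)=\frac{b_i-a_i}{m}\,\kappa(mLt)+O(t).
\]
Also $\prod_i\prod_{j<L}(b_i+jm)/(a_i+jm)\sim\gamma L^\sigma$. Therefore
\[
\frac{\Pi_a}{\Pi_b}\sim\gamma\Bigl(\frac{1-e^{-mLt}}{mt}\Bigr)^\sigma .
\]
The bracket has exact order $Z$. This proves the limit formula, and every estimate used is effective.

Now assume $(\sigma,\gamma)\neq(0,1)$. We can compute whether the limit exceeds $1$, and if it does not, the inequality fails. If it does, we can compute $N_0$ such that the inequality holds whenever $L,n\geq N_0$. The coefficients do not depend on $L$ once $L\geq n$, so only the values $L\leq N_0$ remain to be checked. For each of these, $P_a(L,n)-P_b(L,n)$ is an explicit quasi-polynomial in $n$, whose non-negativity is decidable.
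\end{proof}

For the products $\Pi(A,m,L)$ and $\Pi(B,m,L)$ with $|A|=|B|$, we have $\sigma=0$ and
\[
\gamma=\frac{\prod_{b\in B}\sin(\pi b/m)}{\prod_{a\in A}\sin(\pi a/m)}.
\]
In the case of \eqref{RR}, this is the golden ratio.

\section{Concluding Remarks}\label{sec:conclusion}

Theorem \ref{zero} does not make a single race easy. The series $(1-q^t)/\prod_j(1-q^{g_j})$ has non-negative coefficients if $t$ is a non-negative integer combination of the $g_j$, and otherwise its coefficient of $q^t$ is $-1$. Deciding which alternative holds is NP-complete \cite{Lu}. So, by Proposition \ref{reduce}, deciding one race with residues written in binary is NP-hard.

Two cases are left open. The first is the tie $(\sigma,\gamma)=(0,1)$ in Theorem \ref{zero}. The second is the case of exactly one linear parameter, where Theorem \ref{one} gives only a lower bound on the difficulty. The method of section \ref{sec:proof} does not reach it. That method needs exponents $n$ as large as a high power of $y$, and the range \eqref{window} extends that far only because $v$ can be chosen independently of $y$.

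Finally, Theorem \ref{main} rules out a universal method, but it says nothing against progress on particular families. The Borwein problem quoted in \cite{BG1} has since been solved by Wang \cite{Wa}, and the third Borwein conjecture has recently been treated by Ma \cite{Ma}. Those problems concern one polynomial product rather than a difference of reciprocals. It would be interesting to know whether sign patterns of that kind also become undecidable once parameters are allowed.

\end{document}
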